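\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimb}{\overline{dim}_B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Chaotic sets in non-conformal hyperbolic systems]{The Hausdorff dimension of chaotic sets in non-conformal hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

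\begin{abstract}
For every finite $r$ and every $\varepsilon>0$ we construct a $C^r$ expanding repeller, conjugate to a full shift and of Hausdorff dimension at least one, in which every scrambled set has dimension at most $\varepsilon$. We also construct a real-analytic horseshoe with the same property for Xiong chaotic sets. In contrast, every mixing repeller contains multiply Xiong chaotic sets of full packing dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a metric space $(X,\rho)$. Two points $x,y$ are \emph{proximal} if $\liminf_{n}\rho(T^nx,T^ny)=0$. They form a \emph{Li--Yorke pair} if in addition $\limsup_{n}\rho(T^nx,T^ny)>0$. A set is \emph{scrambled} if any two of its points that are distinct form a Li--Yorke pair. On a compact space, positive entropy forces an uncountable scrambled set \cite{BGKM}, and much work has gone into deciding how much of the space such a set can occupy. Its size in the sense of Baire category is studied in \cite{BHS}. For smooth interval maps with non-flat critical points, measurable scrambled sets are Lebesgue null \cite{BJ}, and this leaves Hausdorff dimension as the natural gauge. Under the continuum hypothesis, lower bounds for it in terms of entropy were given in \cite{FHYZ}.

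Xiong introduced a much stronger form of chaos, see \cite{XY}. A set $E$ with at least two points is \emph{multiply Xiong chaotic} if for every $m\in\N$, every $F\subset E$ and all continuous maps $g_1,\dots,g_m\colon F\to X$ there are integers $n_1<n_2<\cdots$ with
\[
\lim_{k\to\infty}T^{jn_k}x=g_j(x)\qquad(x\in F,\ 1\le j\le m).
\]
It is \emph{Xiong chaotic} if this holds for $m=1$. Such a set is scrambled, and each of its points has a dense forward orbit. The \emph{proximal cell} of $z$ is the set of points proximal to $z$. The \emph{multiply proximal cell} of $z$ is the set of $x$ with $\liminf_n\max_{j\le m}\rho(T^{jn}x,T^{jn}z)=0$ for every $m$.

Xiong \cite{X95} found Xiong chaotic sets of full Hausdorff dimension in the full shift. Li, L\"u and Xiao \cite{LLX} proved that, in the full shift and in the Gauss system, every multiply proximal cell contains a multiply Xiong chaotic set whose intersection with each non-empty open set has full Hausdorff dimension. Scrambled sets of full dimension for continued fractions and L\"uroth expansions were constructed in \cite{LL,DW}. Neunh\"auserer \cite{N} showed that Li--Yorke pairs have full dimension in several classical hyperbolic examples.

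These results suggest a general principle: a smooth, mixing, uniformly hyperbolic system should contain chaotic sets of full Hausdorff dimension. For a full shift, the usual way to produce them is to insert prescribed words along a set of times of density zero. The principle would follow if such insertions never affected the dimension. We show that the principle is false, and that the loss of dimension can be almost total.

Let $f\colon V\to\R^d$ be a $C^1$ map on an open set $V\subset\R^d$. A compact set $\Lambda=f(\Lambda)$ is a \emph{repeller} if it is the set of points whose forward orbit stays in $V$, and some iterate of $Df$ expands all vectors uniformly on $\Lambda$. A \emph{horseshoe} is a locally maximal hyperbolic set of a diffeomorphism between open subsets of $\R^d$, on which the dynamics is conjugate to a two-sided full shift.

\begin{thm}\label{main1}
Let $r\in\N$ and $0<\varepsilon<1$. For some $d$ there are a repeller $\Lambda\subset\R^d$ of a $C^r$ map $f$, conjugate to a one-sided full shift, and a $\sigma$-compact set $A\subset\Lambda$ such that
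\begin{enumerate}
\item $\dimh(A\cap U)\ge1$ for every open set $U$ that meets $\Lambda$;
\item $\dimh(\Lambda\setminus A)\le\varepsilon$;
\item points $x,y\in A$ are proximal only if $f^nx=f^ny$ for some $n$, and no point of $A$ is recurrent.
\end{enumerate}
In particular, every scrambled subset of $\Lambda$ has Hausdorff dimension at most $\varepsilon$. So do the proximal cell of each point of $A$ and the set of all recurrent points.
\end{thm}

No measurability is required of the scrambled sets here. For Xiong chaotic sets the principle fails even in the analytic category, and in a fixed dimension.

\begin{thm}\label{main2}
For every $\varepsilon>0$ there is a real-analytic horseshoe $\Lambda\subset\R^6$ with a proper sub-horseshoe $\Lambda_0$ such that
\begin{enumerate}
\item $\dimh(\Lambda\cap U)\ge1$ for every open set $U$ that meets $\Lambda$;
\item the points of $\Lambda$ whose forward orbits do not converge to $\Lambda_0$ form a set of Hausdorff dimension at most $\varepsilon$.
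\end{enumerate}
In particular, the set of points with dense forward orbit, and hence every Xiong chaotic set, has Hausdorff dimension at most $\varepsilon$.
\end{thm}

The principle does survive for packing dimension.

\begin{thm}\label{main3}
Let $\Lambda$ be a topologically mixing repeller with more than one point. Every multiply proximal cell in $\Lambda$ contains a multiply Xiong chaotic set $C$ such that $\dimp(C\cap U)=\dimp\Lambda$ for every open set $U$ that meets $\Lambda$.
\end{thm}

The closest earlier work is that of Das and Simmons \cite{DS}. They found a repeller in $\R^3$ whose Hausdorff dimension exceeds the supremum of the dimensions of its invariant measures, and we take from them the idea of orbits whose behaviour changes on geometrically growing time intervals. Their gap does not by itself restrict scrambled sets, which need not carry any invariant measure. Theorem \ref{main1} restricts both, since invariant measures live on recurrent points. Skew products in which a perturbation changes the dimension through a weakly expanded direction go back to Bonatti, D\'iaz and Viana \cite{BDV}. The set $A$ uses the Toeplitz pattern of \cite{JK}. Theorem \ref{main2} rests on a cancellation in products of matrices; the idea that such a cancellation can isolate a Lyapunov exponent of a cocycle is due to J.~Bochi. For the present state of the dimension theory of surface repellers, see \cite{LPTX}.

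The dimension $d$ in Theorem \ref{main1} grows with $r$ and $1/\varepsilon$, and our construction does not reach $r=\infty$. Whether an example as in Theorem \ref{main1} can be $C^\infty$ is left open.

Section 2 collects notation and two elementary lemmas. Theorem \ref{main1} is proved in Section 3, and Theorems \ref{main2} and \ref{main3} in Section 4.

\section{Preliminaries}

\subsection{Words}
For a finite alphabet $\A$, let $\sigma$ be the shift on $\Sigma=\A^{\N}$. We write $|w|$ for the length of a word $w$, and $[w]$ for the set of sequences that begin with $w$. The word $w$ \emph{occurs in $x$ at time} $j\ge0$ if $\sigma^jx\in[w]$. Two sequences are proximal if and only if they agree on arbitrarily long intervals. Proximality, Li--Yorke pairs and recurrence are preserved by conjugacies of compact systems. Logarithms are to base $2$.

\subsection{Hausdorff and packing dimension}
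We write $\dimh$, $\dimp$ and $\dimb$ for the Hausdorff, packing and upper box dimensions. The following facts are standard, see \cite{F}.

\begin{lem}\label{dim}
\begin{enumerate}
\item If $E$ carries a probability measure $\mu$ with $\mu(U)\le\diam U$ for all small sets $U$, then $\dimh E\ge1$.
\item Let $\delta_k\to0$ at least geometrically fast. If $E_k$ can be covered by $\delta_k^{-s-o(1)}$ sets of diameter $O(\delta_k)$, then the points lying in infinitely many $E_k$ form a set of Hausdorff dimension at most $s$.
\item If $E$ is compact and non-empty, and each non-empty relatively open subset of $E$ has upper box dimension at least $s$, then $\dimp E\ge s$.
\end{enumerate}
\end{lem}

\subsection{Smooth extension}

\begin{lem}\label{ext}
Let $E\subset\R^m$ be compact, and let $F_1,F_2,\dots$ be disjoint compact subsets of $E$ with $\dist(F_n,E\setminus F_n)\ge\delta_n$, where $0<\delta_n\to0$. Let $v_n\in\R^q$ satisfy $|v_n|\le\delta_n^{r+1}$. Then there is a $C^r$ map $\Psi\colon\R^m\to\R^q$ which equals $v_n$ on $F_n$, vanishes on $E\setminus\bigcup_nF_n$, and has zero derivative on $E$.
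\end{lem}

\begin{proof}
By mollifying an indicator function we get a smooth $\theta_n$ which equals $1$ near $F_n$, is supported within distance $\delta_n/3$ of $F_n$, and has derivatives of order $j\le r$ of size $O(\delta_n^{-j})$. The supports are disjoint, and $\|v_n\theta_n\|_{C^r}=O(\delta_n)$. Hence $\Psi=\sum_nv_n\theta_n$ converges in $C^r$. Each term has zero derivative on $E$.
\end{proof}

\section{Scrambled sets in an expanding repeller}

We embed a full shift in $\R^d$. One coordinate records every letter, but at so small a scale that it contributes almost nothing to the dimension. The other coordinates, grouped into \emph{registers}, record certain words, called \emph{windows}, at a much larger scale. Each use of a register contracts it so strongly that it is useless for a long time afterwards. To keep the dimension large, an orbit must pass from one register to the next, and this will force consecutive windows to overlap. The overlaps make the orbit remember all of its earlier data and repeat each item with bounded gaps, which rules out proximality.

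There are long and short windows. The long ones carry the dimension. The short ones spread the cylinders of the long ones apart, so that the resulting map is $C^r$.

\subsection{Rounds and windows}
Fix an integer $K>1300(r+1)/\varepsilon$ and put $q=12(r+1)K$. Let $M$ be a multiple of $2(r+1)K$, and set
\[
c=\frac{M}{2(r+1)K},\qquad b=K^{M-3},\qquad \ell_k=MK^k\quad(k\ge0).
\]
With $G=\{0,1\}^q$, the alphabet is
\[
\A=\Z_M\times\{0,\dots,M-1\}\times\{0,1\}\times\Z_2\times G\times G .
\]
The six entries of a letter are called its \emph{phase}, \emph{place}, \emph{mark}, \emph{clock}, \emph{datum} and \emph{echo}. A letter is \emph{marked} if its mark is $1$. Since $\log\#\A=2q+2+2\log M$, we can take $M$ so large that
\begin{equation}\label{par1}
M\ge5K^2,\qquad 2^c>2\#\A,\qquad b>MK^{2K+1},
\end{equation}
and
\begin{equation}\label{par2}
\eta:=\frac{\log\#\A}{c}+3M\Bigl(H(1/b)+\frac{2K\log\#\A}{b}\Bigr)<\frac\varepsilon2,
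\end{equation}
where $H(t)=-t\log t-(1-t)\log(1-t)$.

Let $\nu(t)$ be the exponent of $2$ in the integer $t\ge1$. For $D=D_1D_2\cdots\in G^{\N}$ and $k\ge0$, the \emph{round} $R_k(D)$ is the word of length $\ell_k$ whose $t$-th letter has
\begin{itemize}
\item phase $k\bmod M$ and place $\lfloor(t-1)/K^k\rfloor$;
\item mark $1$ if and only if $K^k$ divides $t-1$;
\item clock $\nu(t)\bmod2$, datum $D_t$ and echo $D_{\nu(t)+1}$.
\end{itemize}
Thus $R_k(D)$ and $D_1\cdots D_{\ell_k}$ determine each other. A round of level $k$ consists of $M$ \emph{tiles} of length $K^k$. The place is constant on each tile, and only the first letter of a tile is marked. Put
\[
z(D)=R_0(D)R_1(D)R_2(D)\cdots,\qquad Z=\{z(D):D\in G^{\N}\},
\]
and let $Y=\bigcup_{m,n\ge0}\sigma^{-m}\sigma^nZ$. This set is $\sigma$-compact.

\begin{lem}\label{distal}
If $x,y\in Y$ are proximal, then $\sigma^nx=\sigma^ny$ for some $n$. No point of $Y$ is recurrent.
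\end{lem}

\begin{proof}
After shifting both points, and exchanging them if necessary, we may assume that $x=\sigma^nz(D)$ and $y=\sigma^{n+a}z(D')$ with $a\ge0$.

Suppose that $a>0$. If $\nu(t)=\nu(a)+1$, then $\nu(t+a)=\nu(a)$. So the $t$-th and $(t+a)$-th letters of any round of length at least $t+a$ have different clocks, whatever the data. If instead $a=0$ and $D_i\ne D'_i$, then the $t$-th letters of $R_k(D)$ and $R_k(D')$ have different echoes whenever $\nu(t)=i-1$. In both cases the positions at which $x$ and $y$ differ have bounded gaps, so $x$ and $y$ are not proximal. In the remaining case $x=y$.

A point of $Y$ has infinitely many marked letters, and the gaps between them tend to infinity. Hence a prefix containing two marked letters occurs only finitely often.
\end{proof}

There are $2M$ \emph{short registers}, indexed by $\Z_2\times\{0,\dots,M-1\}$, and $M$ \emph{long registers}, indexed by $\Z_M$. We regard these two index sets as disjoint.
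\begin{itemize}
\item A \emph{short window} is a word formed by two consecutive tiles of some $z(D)$. Its \emph{head} is the first of the two. If the head has place $a$ and belongs to $R_k(D)$, then the window has \emph{level} $k$, register $(k\bmod2,a)$ and \emph{cost} $\ell_k$.
\item A \emph{long window} is a word $R_{k-1}(D)R_k(D)$ with $k\ge1$. Its head is $R_{k-1}(D)$. It has level $k$, register $k\bmod M$ and cost $5(r+1)\ell_k$.
\end{itemize}
We write $C(w)$ for the cost of $w$. A letter \emph{charges} the short register $(e,a)$ if its phase has parity $e$ and its place is $a$; note that $M$ is even. It charges the long register $i$ if its phase is $i-1$ or $i$.

\begin{lem}\label{win}
Let $w$ be a window with register $i$ and head $h$.
\begin{enumerate}
\item Every letter of $h$ charges $i$. Moreover $|w|\le2K|h|$ and $2|w|+2\le C(w)$.
\item No window with register $i$ can begin at a letter of $h$ other than the first.
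\item No other window with register $i$ is a prefix of $w$.
\item The windows with the same register and level as $w$ all have length $|w|$, and there are at most $4^{q|w|}$ of them.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions and \eqref{par1}. A short window begins with a marked letter, a long window begins with a marked letter of place $0$, and in each case the head contains no other such letter. This gives (2). The register and the level fix the length of a window and all entries except data and echoes, which gives (4). Finally, the position of the second marked letter determines the level, so (3) follows from (4).
\end{proof}

\subsection{The repeller}
In this section we use the maximum norm. To each window $w$, of cost $C=C(w)$, assign a point
\[
v(w)\in 2^{-2C}\Z^q\cap[2^{-C-1},2^{-C}]^q,
\]
in such a way that distinct windows with the same register and level get distinct points. There are at least $2^{(C-1)q}$ points available, which is enough by Lemma \ref{win}(1) and (4). Within one register, the costs of different levels differ by more than $2$. Therefore
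\begin{equation}\label{val}
|v(w)|\le2^{-C(w)},\qquad |v(w)-v'|\ge2^{-2C(w)}
\end{equation}
whenever $v'=0$, or $v'=v(w')$ for another window $w'$ with the same register.

For a register $i$, let $\psi_i(x)=v(w)$ if $x\in\Sigma$ begins with a window $w$ with register $i$, and let $\psi_i(x)=0$ if there is no such window. By Lemma \ref{win}(3) and \eqref{val}, $\psi_i$ is well defined and continuous. For $s\in\A$ let $\tau_i(s)=b$ if $s$ charges $i$, and $\tau_i(s)=1$ otherwise. Define
\[
\chi_i(x,j)=\sum_{t=1}^j\tau_i(x_t),\qquad
\Phi_i(x)=\sum_{j\ge0}2^{-\chi_i(x,j)}\psi_i(\sigma^jx)\in\R^q .
\]
Then $\chi_i(x,j)\ge j$ and $|\Phi_i|\le1$.

Choose a bijection $\iota\colon\A\to\{0,\dots,\#\A-1\}$ and put $\Phi_*(x)=\sum_{t\ge1}2\iota(x_t)2^{-ct}$. By \eqref{par1},
\begin{equation}\label{base}
|\Phi_*(x)-\Phi_*(y)|<2^{-ct}\quad\Longleftrightarrow\quad x_1\cdots x_t=y_1\cdots y_t\qquad(t\ge1).
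\end{equation}
Let $\Phi'$ be the map whose components are $\Phi_*$ and the $\Phi_i$ of the short registers. Let $\Phi$ consist of $\Phi'$ and the $\Phi_i$ of the long registers. Then $\Phi$ is a homeomorphism of $\Sigma$ onto a compact set $\Lambda\subset\R^d$, where $d=1+3Mq$.

\begin{lem}\label{sep}
Let $w$ be a window with register $i$ and head $h$. If $x\in[w]$ and $y\in[h]\setminus[w]$, then $|\Phi_i(x)-\Phi_i(y)|\ge2^{-2C(w)-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{win}(1) and (2), $\Phi_i=\psi_i+2^{-b|h|}\Phi_i\circ\sigma^{|h|}$ on $[h]$. By \eqref{val}, $|\psi_i(x)-\psi_i(y)|\ge2^{-2C(w)}$. Finally $b|h|\ge2C(w)+2$ by \eqref{par1}.
\end{proof}

\begin{lem}\label{iso}
Let $w$ be a window, $x\in[w]$ and $y\notin[w]$. Put $\delta=2^{-C(w)/(r+1)}$. If $w$ is short, then $|\Phi_*(x)-\Phi_*(y)|\ge\delta$. If $w$ is long, then $|\Phi'(x)-\Phi'(y)|\ge\delta$.
\end{lem}

\begin{proof}
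Let $k$ be the level of $w$. If $w$ is short, then $c|w|\le2cK^{k+1}=\ell_k/(r+1)$, and \eqref{base} applies.

Let $w$ be long, so that $\delta=2^{-5\ell_k}$. Consider the tile of $w$ in which $x$ and $y$ first differ. If it is the first tile, then \eqref{base} gives $|\Phi_*(x)-\Phi_*(y)|\ge2^{-cK^{k-1}}\ge\delta$.

Otherwise this tile and the preceding one form a short window $u$ of level at most $k$. It occurs in $x$ at some time $j\le2\ell_k$, and $\sigma^jy$ begins with the head of $u$ but not with $u$. Let $i$ be the register of $u$. Distinct tiles of $w$ charge distinct short registers, so none of the first $j$ letters of $x$ and $y$ charges $i$. In particular no window with register $i$ begins at any of them. Hence
\[
|\Phi_i(x)-\Phi_i(y)|=2^{-j}|\Phi_i(\sigma^jx)-\Phi_i(\sigma^jy)|\ge2^{-2\ell_k}2^{-2\ell_k-1}\ge\delta
\]
by Lemma \ref{sep}.
\end{proof}

\begin{prop}\label{rep}
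The set $\Lambda$ is a repeller of a $C^r$ map $f$ with $f\circ\Phi=\Phi\circ\sigma$.
\end{prop}

\begin{proof}
By \eqref{val} and Lemmas \ref{iso} and \ref{ext}, for each register $i$ there is a $C^r$ map $\Psi_i$ with $\psi_i=\Psi_i\circ\Phi_*$ if $i$ is short, and $\psi_i=\Psi_i\circ\Phi'$ if $i$ is long. Its derivative vanishes on $\Phi_*(\Sigma)$ or $\Phi'(\Sigma)$ respectively.

Write points of $\R^d$ as $(\xi,\zeta,\zeta')$, where $\zeta=(\zeta_i)$ lists the short registers and $\zeta'=(\zeta'_i)$ the long ones. Choose disjoint bounded open intervals $I_s\supset\Phi_*([s])$ for $s\in\A$. On $V_s=I_s\times(-2,2)^{3Mq}$ define $f$ by
\begin{align*}
\xi&\mapsto2^c\xi-2\iota(s),\\
\zeta_i&\mapsto2^{\tau_i(s)}\bigl(\zeta_i-\Psi_i(\xi)\bigr),\\
\zeta_i'&\mapsto2^{\tau_i(s)}\bigl(\zeta'_i-\Psi_i(\xi,\zeta)\bigr).
\end{align*}
Then $f$ is $C^r$ on $V=\bigcup_sV_s$, and $f\circ\Phi=\Phi\circ\sigma$. On $\Lambda$ the matrix $Df$ is diagonal, with diagonal entries at least $2$.

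Suppose that the orbit of $P$ stays in $V$, and let $x\in\Sigma$ be its itinerary through the sets $V_s$. The difference $f^nP-\Phi(\sigma^nx)$ is bounded in $n$. Its $\xi$-component is multiplied by $2^c$ at each step, so it is zero. Each $\zeta$-component is then multiplied by at least $2$ at each step, so it is zero too, and the same follows for $\zeta'$. Hence $P=\Phi(x)\in\Lambda$.
\end{proof}

\subsection{The dimension of $\Phi(Z)$}

\begin{prop}\label{lower}
We have $\dimh\Phi(Z)\ge1$.
\end{prop}

\begin{proof}
Let $k\ge1$. Suppose that $D$ and $D'$ agree in their first $\ell_{k-1}$ terms but not in their first $\ell_k$ terms. Then $x=z(D)$ and $y=z(D')$ have the same rounds of level less than $k$.

Let $i$ be the long register $k\bmod M$, and let $j$ be the time at which the round of level $k-1$ begins. Before time $j$, only rounds of level at most $k-M$ charge $i$. Therefore
\[
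\chi_i(x,j)\le j+2b\,MK^{k-M}=j+2K^{-3}\ell_k\le\ell_k .
\]
A window with register $i$ that occurs in $x$ or $y$ before time $j$ consists of two rounds of level at most $k-M$, so it occurs in both sequences at the same time. Applying Lemma \ref{sep} to $R_{k-1}(D)R_k(D)$, we get
\[
|\Phi_i(x)-\Phi_i(y)|=2^{-\chi_i(x,j)}|\Phi_i(\sigma^jx)-\Phi_i(\sigma^jy)|\ge2^{-12(r+1)\ell_k}.
\]
If $D$ and $D'$ differ within their first $\ell_0$ terms, the distance between the two points of $\Lambda$ is at least $2^{-c\ell_0}$ by \eqref{base}.

Let $\mu$ be the image of the uniform product measure on $G^{\N}$ under $\Phi\circ z$. Let $U$ be a set with
\[
2^{-12(r+1)\ell_{k+1}}\le\diam U<2^{-12(r+1)\ell_k},
\]
where $k$ is large. By the above, all $D$ with $\Phi(z(D))\in U$ have the same first $\ell_k$ terms. Hence $\mu(U)\le2^{-q\ell_k}=2^{-12(r+1)\ell_{k+1}}\le\diam U$, and Lemma \ref{dim}(1) applies.
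\end{proof}

\subsection{The dimension outside $\Phi(Y)$}
Put $L_k=\ell_{k+1}/2$ for $k\ge1$, and fix $x\in\Sigma$. An occurrence in $x$, at time $j$, of a window with register $i$ is \emph{$k$-visible} if the window has level at most $k$ and $\chi_i(x,j)\le L_k$. We say that the level $k$ is
\begin{itemize}
\item \emph{full} for $x$ if a long window of level $k$ has a $k$-visible occurrence;
\item \emph{crowded} for $x$ if more than $2M/K$ short registers have a $k$-visible occurrence of a window of level $k$;
\item \emph{poor} for $x$ if it is neither full nor crowded.
\end{itemize}

\begin{lem}\label{poor}
The points $\Phi(x)$ such that infinitely many levels are poor for $x$ form a set of Hausdorff dimension at most $\varepsilon$.
\end{lem}

\begin{proof}
Fix $k$ and write $L=L_k$. Windows of level greater than $k$ have cost at least $2L$. The terms of $\Phi_i(x)$ with $\chi_i(x,j)>L$ have total norm at most $2^{-L}$. So the occurrences that are not $k$-visible contribute at most $2\cdot2^{-L}$ to $\Phi_i(x)$. It follows that $\Phi(x)$ is determined, up to an error $O(2^{-L})$, by the following information:
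\begin{enumerate}
\item[(a)] the first $\lceil L/c\rceil$ letters of $x$;
\item[(b)] for each register $i$, the pairs $(\chi_i(x,j),w)$ of its $k$-visible occurrences other than the last;
\item[(c)] for each register, the corresponding pair for its last $k$-visible occurrence, if there is one.
\end{enumerate}
We count the possibilities when $k$ is poor for $x$.

Consider (b) for one register. By Lemma \ref{win}(2), the heads of these occurrences are disjoint and end before the last visible occurrence begins. All their letters charge the register, so their total length is at most $L/b$. Hence the values $\chi_i(x,j)$ form a subset of $\{0,\dots,L-1\}$ with at most $L/b$ elements, and there are at most $2^{H(1/b)L}$ such subsets. The windows themselves have total length at most $2KL/b$, and by Lemma \ref{win}(3) they can be recovered from their concatenation. Thus (a) and (b) together allow $O(2^{\eta L})$ possibilities, with $\eta$ as in \eqref{par2}.

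In (c), the values of $\chi_i$ and the levels allow $2^{o(L)}$ possibilities as $k\to\infty$. We bound the total length of the windows in four groups.
\begin{itemize}
\item The long windows have distinct levels, all less than $k$ because $k$ is not full. Their total length is at most $\sum_{k'<k}2\ell_{k'}\le4\ell_{k-1}$.
\item The two short registers of place $M-1$ contribute at most $4K^{k+1}\le\ell_{k-1}$.
\item The other short windows of level less than $k$ contribute at most $2M\cdot2K^{k-1}=4\ell_{k-1}$.
\item The other short windows of level $k$ contribute at most $(2M/K)\cdot2K^k=4\ell_{k-1}$, because $k$ is not crowded.
\end{itemize}
The total is at most $13\ell_{k-1}=26L/K^2$. By Lemma \ref{win}(4), once the levels are given, there are at most $2^{52qL/K^2}$ choices for these windows.

Since $52q/K^2=624(r+1)/K<\varepsilon/2$, the points $\Phi(x)$ for which $k$ is poor can be covered by $2^{(\varepsilon+o(1))L_k}$ sets of diameter $O(2^{-L_k})$. Now apply Lemma \ref{dim}(2).
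\end{proof}

\begin{lem}\label{rigid}
If only finitely many levels are poor for $x$, then $x\in Y$.
\end{lem}

\begin{proof}
Suppose that no level $k\ge k_0$ is poor.

\smallskip
\noindent\emph{Step 1: for $k\ge k_0$, one of the levels $k,k+2,\dots,k+2K$ is full.}
The short windows of these levels use the same $M$ registers. Suppose that one of these registers has an occurrence of a window of level $k'$ and an occurrence of a window of level $k''\ne k'$, both levels being in our list. By Lemma \ref{win}(2) and (3), one occurrence begins after the head of the other has ended. At its starting time,
\[
\chi_i\ge bK^k>L_{k+2K}
\]
by \eqref{par1}, so it is not visible for any level in the list. Each register therefore counts towards the crowding of at most one of these $K+1$ levels. Since $(K+1)\cdot 2M/K>M$, one of them is not crowded, and so it is full.

\smallskip
\noindent\emph{Step 2: if $k\ge k_0$ is full, then so is $k+2$.}
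A $k$-visible long window of level $k$ begins by time $L_k$ and ends by time $L_k+2\ell_k\le\ell_{k+1}$. It contains a round of level $k$. For each short register $i$ whose parity is that of $k$, this round contains $K^k$ letters that charge $i$. Thus
\[
\chi_i(x,j)\ge bK^k>L_{k+2}\qquad(j\ge\ell_{k+1}).
\]
Consequently every $(k+2)$-visible occurrence of a short window of level $k+2$ begins before time $\ell_{k+1}$. The heads of these occurrences have length $K^{k+2}$. They are disjoint, because the only marked letter in each is its first. So their number is at most $\ell_{k+1}/K^{k+2}+1\le2M/K$. Hence $k+2$ is not crowded, and it must be full.

\smallskip
Applying Steps 1 and 2 to both parities, we see that all levels $k\ge k_1$ are full, for some $k_1$. For each such $k$, choose a $k$-visible occurrence of a long window $R_{k-1}(D^{(k)})R_k(D^{(k)})$, and let $j_k$ be its time.

\smallskip
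\noindent\emph{Step 3: consecutive occurrences share their round of level $k$.}
Let $I$ be the interval of positions occupied by $R_k(D^{(k)})$ in the $k$-th occurrence. Let $I'$ be the interval occupied by $R_k(D^{(k+1)})$ in the $(k+1)$-th. All letters in $I\cup I'$ have phase $k$, so they charge both of the long registers $k$ and $k+1$. Also $b\ell_k>L_{k+1}>L_k$.

If $I$ lay entirely before $I'$, then the $(k+1)$-th occurrence would not be $(k+1)$-visible. Suppose that $I'$ lay entirely before $I$. It cannot meet the round $R_{k-1}(D^{(k)})$ that immediately precedes $I$, since that round has a different phase. So $I'$ would end by time $j_k$, and the $k$-th occurrence would not be $k$-visible.

Therefore $I$ meets $I'$. Each of the two intervals contains exactly one marked letter of place $0$, namely its first letter. Hence $I=I'$.

\smallskip
We conclude that $j_{k+1}=j_k+\ell_{k-1}$, and that $D^{(k)}$ and $D^{(k+1)}$ have the same first $\ell_k$ terms. So $D^{(k)}$ converges to some $D$, and
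\[
\sigma^{j_{k_1}}x=R_{k_1-1}(D)R_{k_1}(D)R_{k_1+1}(D)\cdots .
\]
Thus $x\in Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Take $f$ and $\Lambda$ from Proposition \ref{rep}, and let $A=\Phi(Y)$. If an open set $U$ meets $\Lambda$, then $f^n(A\cap U)=A\supset\Phi(Z)$ for some $n$. Since $f^n$ is Lipschitz on $\Lambda$, Proposition \ref{lower} gives (1). Lemmas \ref{poor} and \ref{rigid} give (2), and Lemma \ref{distal} gives (3).

By (3), the set $A$ contains at most one point of any scrambled set, only countably many points of the proximal cell of any $z\in A$, and no recurrent point. The last assertions of the theorem therefore follow from (2). \qed

\begin{remark}
The same phenomenon occurs for diffeomorphisms. The map $f$ is a diffeomorphism of each $V_s$ onto its image. Add a coordinate $t$ on which the dynamics is $t\mapsto\theta t+\iota(s)$, where $\theta>0$ is small. This produces a $C^r$ horseshoe $\Lambda\times E$, where $E$ is a Cantor set with $\dimb E=\log\#\A/\log(1/\theta)$. The set $A\times E$ contains no Li--Yorke pair. Hence every scrambled set in this horseshoe has Hausdorff dimension at most $\varepsilon+\dimb E$.
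\end{remark}

\section{Xiong chaotic sets in horseshoes and repellers}

In this section we use Euclidean norms. We first construct the analytic horseshoe and prove Theorem \ref{main2}. Then we turn to packing dimension.

\subsection{The horseshoe}
Fix $\lambda\ge8$ with $8/\log\lambda\le\varepsilon$. For $a\in\{0,1\}$ put
\[
J_a=(a-\tfrac14,a+\tfrac14)\times(-\tfrac14,\tfrac54),\qquad
h_a(p_1,p_2)=\bigl(\lambda(p_1-a),\,p_2/\lambda+a\bigr).
\]
The maps $h_a\colon J_a\to\R^2$ have disjoint images and define the standard affine horseshoe. It is parametrised by
\[
s(\omega)=\Bigl(\sum_{j\ge0}\omega_j\lambda^{-j},\ \sum_{j\ge0}\omega_{-1-j}\lambda^{-j}\Bigr),\qquad\omega\in\{0,1\}^{\Z},
\]
and $s(\sigma\omega)=h_{\omega_0}(s(\omega))$. We always have $|s(\omega)|\le2$. If $\omega_0=1$, then both $|s(\omega)|$ and $|s(\sigma\omega)|$ are at least $1$.

For $p\ne0$, let $\Theta(p)\in SL_2(\R)$ be the matrix with columns $p$ and $p^\perp/|p|^2$, where $p^\perp$ is $p$ turned through a right angle anticlockwise. Define
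\[
\Gamma(p)=\diag(\lambda,1/\lambda)\quad(p\in J_0),\qquad
\Gamma(p)=\Theta(h_1p)\Theta(p)^{-1}\quad(p\in J_1).
\]
This is a real-analytic map into $SL_2(\R)$, because $p$ and $h_1p$ do not vanish on $J_1$. Its essential property is that
\begin{equation}\label{section}
\Gamma(p)p=h_a(p)\qquad(p\in J_a).
\end{equation}
If $\omega_0=1$, then $\|\Gamma(s(\omega))^{\pm1}\|\le4$. So $\|\Gamma(s(\omega))^{\pm1}\|\le\lambda$ for every $\omega$.

Let $\mathbf e=(0,1)$. For $a,a'\in\{0,1\}$, define $F$ on $J_a\times J_{a'}\times\{u\in\R^2:|u|<3\}$ by
\[
F(p,p',u)=\bigl(h_a(p),\ h_{a'}(p'),\ 2\lambda\,\Gamma(p)(u-a'\mathbf e)\bigr).
\]
This is a real-analytic diffeomorphism from an open subset of $\R^6$ onto its image. For $\omega,\delta\in\{0,1\}^{\Z}$ write $B_j=2\lambda\,\Gamma(s(\sigma^j\omega))$, so that $\|B_j^{-1}\|\le1/2$, and put
\begin{equation}\label{u}
u(\omega,\delta)=\sum_{m\ge0}\delta_mB_0^{-1}\cdots B_{m-1}^{-1}\mathbf e,\qquad
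\Pi(\omega,\delta)=\bigl(s(\omega),s(\delta),u(\omega,\delta)\bigr).
\end{equation}
Then $|u(\omega,\delta)|\le2$, and $\Pi$ conjugates the two-sided full shift on four symbols to $F$ on the image $\Lambda$ of $\Pi$. Since the matrices $B_j$ are expanding, $u(\omega,\delta)$ is the only point in the fibre over $(s(\omega),s(\delta))$ whose forward orbit stays in the domain of $F$. Hence $\Lambda$ is the maximal invariant set of $F$.

The directions $p_1$, $p_1'$ and $u$ span an invariant subbundle over $\Lambda$. On it $DF$ is block triangular with expanding diagonal blocks, so an iterate of $DF$ expands it uniformly. The quotient bundle is contracted by $1/\lambda$. The graph transform then gives an invariant contracted complement. So $\Lambda$ is hyperbolic, and it is a horseshoe. Let $\Lambda_0$ be the sub-horseshoe on which $\omega$ is identically $0$.

The next lemma shows that a single symbol $\omega_n=1$ cancels much of the growth of the product of the matrices $\Gamma^{-1}$.

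\begin{lem}\label{cancel}
If $n\ge1$ and $\omega_n=1$, then $\|B_0^{-1}\cdots B_{2n-1}^{-1}\|\le6\lambda^{-n}$.
\end{lem}

\begin{proof}
Write $s_j=s(\sigma^j\omega)$ and $\Gamma_j=\Gamma(s_j)$. Let
\[
P=\Gamma_0^{-1}\cdots\Gamma_{n-1}^{-1},\qquad Q=\Gamma_n^{-1}\cdots\Gamma_{2n-1}^{-1}.
\]
Both matrices have determinant $1$ and norm at most $\lambda^n$. By \eqref{section}, $Ps_n=s_0$ and $Q^{-1}s_n=s_{2n}$. Also $1\le|s_n|\le2$.

For a unit vector $v$, write $Qv=\alpha s_n+\beta s_n^\perp$. Then $|\alpha|\le\lambda^n$ and
\[
|\beta|=\frac{|\det(s_n,Qv)|}{|s_n|^2}=\frac{|\det(s_{2n},v)|}{|s_n|^2}\le2 .
\]
Hence $|PQv|\le|\alpha|\,|s_0|+|\beta|\,\lambda^n|s_n|\le6\lambda^n$. The product in the statement is $(2\lambda)^{-2n}PQ$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If $\omega_j=0$ for all $j\ge0$, then $u(\omega,\delta)=(0,\sum_m\delta_m2^{-m})$. The second coordinate runs over $[0,2]$ as $\delta$ varies. Every cylinder contains a set of sequences whose image under some power of the shift has $\omega_j=0$ and arbitrary $\delta_j$ for all $j\ge0$. So every non-empty relatively open subset of $\Lambda$ has a Lipschitz image containing $[0,2]$. This proves (1).

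Let $E_n=\{\Pi(\omega,\delta):\omega_n=1\}$ for $n\ge1$. Take two points of $E_n$ whose symbols agree at all times in $[-n,3n]$. We claim that their distance is $O(\lambda^{-n})$, with a constant independent of $n$.

This is clear for the components $s(\omega)$ and $s(\delta)$. By Lemma \ref{cancel}, the terms with $m\ge2n$ in \eqref{u} have total norm at most $12\lambda^{-n}$, for both points. For $0\le j<2n$, the two values of $s(\sigma^j\omega)$ differ by $O(\lambda^{-n})$, and so do the two values of $B_j^{-1}$. All these matrices have norm at most $1/2$. Hence the two sums over $m<2n$ in \eqref{u} differ by at most
\[
O(\lambda^{-n})\sum_{m\ge1}m2^{1-m}=O(\lambda^{-n}).
\]
This proves the claim.

Thus $E_n$ is covered by $4^{4n+1}$ sets of diameter $O(\lambda^{-n})$. By Lemma \ref{dim}(2), the points lying in infinitely many $E_n$ form a set of Hausdorff dimension at most $8/\log\lambda\le\varepsilon$. Every other point has $\omega_j=0$ for all large $j$, so its forward orbit converges to $\Lambda_0$. This proves (2).

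A dense forward orbit does not converge to $\Lambda_0$, and every point of a Xiong chaotic set has a dense forward orbit. The last assertion follows. \qed

\subsection{Proof of Theorem \ref{main3}}
We follow the nested construction of \cite{XY,HLYZ}, adding a branching step. All sets are taken relative to $\Lambda$, and $f$ denotes the map.

A mixing repeller is topologically exact: for each non-empty open set $U$ we have $f^nU=\Lambda$ for all large $n$. This has two consequences. First, every such $U$ has upper box dimension $s=\dimb\Lambda$. Second, for any non-empty open sets $U_0,\dots,U_m$,
\begin{equation}\label{mix}
U_0\cap f^{-n}U_1\cap\dots\cap f^{-mn}U_m\ne\emptyset\qquad\text{for all large }n.
\end{equation}

Fix $z\in\Lambda$ and a countable base $W_1,W_2,\dots$ of non-empty open sets. For each $k$, fix a finite cover $\mathcal O_k$ of $\Lambda$ by non-empty open sets of diameter less than $1/k$. We construct finite families $\mathcal P_k$ of closed balls, starting from $\mathcal P_0=\emptyset$. To pass from $\mathcal P_{k-1}$ to $\mathcal P_k$, add a closed ball inside $W_k$, and then do the following.

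\begin{enumerate}
\item[(i)] In the interior of each ball choose, for some $\delta<1/k$, a non-empty $\delta$-separated set with at least $\delta^{-(s-1/k)}$ points. Replace the ball by small closed balls inside it, centred at these points, with diameters less than $1/k$ and mutual distances at least $\delta/2$.
\item[(ii)] Go through the finitely many ways of assigning a set $O(P,j)\in\mathcal O_k$ to each ball $P$ and each $j\le k$. For each assignment, use \eqref{mix} to choose a time $n$, larger than all times chosen so far, and to replace every $P$ by a smaller closed ball with $f^{jn}P\subset O(P,j)$ for all $j\le k$.
\item[(iii)] Choose a further time $n$ for which \eqref{mix} holds whenever $U_0$ is the interior of one of the balls and $U_1,\dots,U_k\in\mathcal O_k$. Shrink the balls so that, for each $j\le k$, their images under $f^{jn}$ lie in a member of $\mathcal O_k$ that contains $f^{jn}z$.
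\end{enumerate}

Let $C_i\subset W_i$ be the compact set of points which, for every $k\ge i$, lie in a ball of $\mathcal P_k$ descended from the ball added at step $i$. Put $C=\bigcup_iC_i$. By (i), every non-empty relatively open subset of $C_i$ has upper box dimension at least $s$. By Lemma \ref{dim}(3), $\dimp C_i\ge s\ge\dimp\Lambda$. Hence $C$ has full packing dimension in every non-empty open set. By (iii), $C$ lies in the multiply proximal cell of $z$.

Finally, let $E\subset C$, and let $g_1,\dots,g_m\colon E\to\Lambda$ be continuous. For $k\ge m$ and each $P\in\mathcal P_k$ that meets $E$, choose $a_P\in P\cap E$. By (ii), there is a time $n_k$ chosen at step $k$ such that, for all these $P$ and all $j\le m$, the set $f^{jn_k}P$ lies in a member of $\mathcal O_k$ containing $g_j(a_P)$. For all large $k$, a given $x\in E$ lies in some $P_k\in\mathcal P_k$, and $a_{P_k}\to x$. Therefore
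\[
|f^{jn_k}x-g_j(x)|\le\frac1k+|g_j(a_{P_k})-g_j(x)|\longrightarrow0 .
\]
So $C$ is multiply Xiong chaotic. \qed

\end{document}
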